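\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cores}{\mathrm{cores}}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\m{\mathfrak m}

\begin{document}

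\title[Stable rationality over real closed fields]{On the stable rationality of some threefolds over real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two families of geometrically rational threefolds over a real closed field $R$ studied by Benoist and Pirutka. For the quadric bundles $x^2+y^2+z^2=u\cdot p(u)$, we give a necessary and sufficient condition on the roots of $p$ for universal $\CH_0$-triviality, valid over every $R$. For the conic bundles $x^2+y^2=f(v,w)$ attached to nodal rational curves of even degree $d$, we construct members that are not stably rational, over every nonarchimedean~$R$ and for every $d\geq 6$. This range of degrees is optimal. The unramified cohomology of these examples is universally trivial in degrees at most $3$.
\end{abstract}

\maketitle

\section*{Introduction}

A variety $X$ over a field $k$ is \textit{stably $k$-rational} if $X\times\P^n_k$ is $k$-rational for some $n$. When $X$ is smooth and projective, this forces it to be \textit{universally $\CH_0$-trivial}, meaning that $\deg:\CH_0(X_L)\to\Z$ is bijective for every field extension $L/k$ (see \cite[Lemme 1.5]{CTP16}). The latter property is a birational invariant, and we use the same words for any variety whose smooth projective models have it. Since the work of Voisin \cite{Voisin} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP16}, its failure has been the main way of disproving stable rationality.

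We work over a real closed field $R$, with algebraic closure $K=R(i)$. An element $x\in R$ is \textit{infinitesimal} if $|x|<1/n$ for all integers $n\geq 1$, and $R$ is \textit{nonarchimedean} if it has a nonzero infinitesimal. The basic example is the field $\cup_{n\geq 1}\R((t^{1/n}))$ of real Puiseux series.

\vspace{1em}

Benoist and Pirutka \cite{BP} studied two families of $K$-rational threefolds over $R$ whose smooth projective models have semi-algebraically connected real locus and no intermediate Jacobian obstruction to rationality. The first family, taken from \cite{CTP}, is
\begin{equation}
\label{eq1}
x^2+y^2+z^2=u\cdot p(u),
\end{equation}
with $p\in R[u]$ separable, nonnegative and of even degree $d\geq 2$. The second, which goes back to \cite{BW}, is
\begin{equation}
\label{eq2}
x^2+y^2=f(v,w),
\end{equation}
where $f$ has even degree $d\geq 2$ and defines a nodal rational curve in $\P^2_R$. One asks that either the normalization $\Delta$ of this curve be $\P^1_R$, or that $\Delta(R)=\varnothing$ and $f\geq 0$. Our starting point is the following.
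\begin{enumerate}[label=(\roman*)]
\item Colliot-Th\'el\`ene and Pirutka \cite{CTP} reduced the universal $\CH_0$-triviality of (\ref{eq1}) to the vanishing of a cohomology class of degree $3$, and proved this vanishing for several classes of polynomials $p\in\R[u]$.
\item For each even $d$, there is a variety (\ref{eq1}) over the real Puiseux series that is not universally $\CH_0$-trivial \cite[Theorem 1.1]{BP}.
\item The varieties (\ref{eq2}) are $R$-rational if $d\leq 4$, and are not if $d\geq 12$ \cite[Theorems 0.3 and 0.4]{BP}. The second statement comes from birational rigidity, which says nothing about stable rationality.
\end{enumerate}
Colliot-Th\'el\`ene, Pirutka and Scavia \cite{CTPS} have since obtained analogues of (ii) for smooth intersections of two quadrics, cubic threefolds and conic bundles over~$\P^2$. Shokurov's conjecture, which suggested in \cite{BP} that the threshold in (iii) should be $d=6$, has been proved over $\C$ in \cite{CKPZ}. That theorem does not apply to (\ref{eq2}), which is geometrically rational.

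\vspace{1em}

We first determine exactly which varieties (\ref{eq1}) behave as in (ii). Call a root $\theta=b+ic$ of $p$ \textit{grazing} if $b<0<c$ and its slope $\sigma(\theta):=c/|b|$ is infinitesimal. Say that another grazing root $\theta'$ is \textit{linked} to $\theta$ if
\begin{equation}
\label{linked}
\big(|\theta-\theta'|/c\big)^N\leq\sigma(\theta)\quad\textrm{for some integer }N\geq 1.
\end{equation}
This is an equivalence relation on the grazing roots. We call its classes the \textit{clusters} of $p$.

\begin{thm}[Theorem \ref{thA}]
\label{thAintro}
Over any real closed field, the variety (\ref{eq1}) is universally $\CH_0$-trivial if and only if every cluster of $p$ has even cardinality. In particular, it is not stably rational if some cluster has odd cardinality.
\end{thm}

The examples of \cite{BP} have exactly one grazing root. Over an archimedean field there are no grazing roots at all. Thus (ii) holds over $R$ if and only if $R$ is nonarchimedean.

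Both implications rest on the criterion of \cite{CTP}. For odd clusters, we adapt the computation of \cite{BP} to a valuation of $R$ that depends on the cluster. For even clusters, we multiply $u\cdot p(u)$ by an explicit square so that it becomes increasing on the negative half-line, and we apply Pfister's bound on sums of squares.

\vspace{1em}

Our second theorem extends (ii) to the other family, in all degrees in which this is not excluded by (iii).

\begin{thm}[Theorem \ref{thB}]
\label{thBintro}
Let $R$ be a nonarchimedean real closed field and let $d\geq 6$ be even. There is a variety (\ref{eq2}) of degree $d$ over $R$, with $\Delta\simeq\P^1_R$, that is not universally $\CH_0$-trivial, hence not stably $R$-rational.
\end{thm}

So, over a nonarchimedean $R$, all the varieties (\ref{eq2}) of degree $d$ are stably rational if and only if $d\leq 4$.

We degenerate $\{f=0\}$ to the union of a double line and of disjoint circles tangent to it. The circles produce a Brauer class on the special fiber, and the tangency makes this class constant above the double line. Brauer classes of real special fibers are also the tool of \cite{CTPS}, where the threefolds are smoothings of varieties without real singular points. Here the curve must stay rational, and we use the double line to connect the circles. To handle the resulting singularities, we follow Schreieder's idea \cite{Schreieder} of checking that the class vanishes over the singular locus.

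These examples cannot be detected by a class of degree $3$ like the one behind~(ii).

\begin{thm}[Theorem \ref{thC}]
\label{thCintro}
The variety in Theorem \ref{thBintro} can be chosen to have a smooth projective model $X$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every field extension $L/R$ and for $1\leq n\leq 3$, one has
$$H^n_{\nr}(L(X)/L,\Q/\Z(n-1))=H^n(L,\Q/\Z(n-1)).$$
\item The integral Chow motive of $X$ is a direct sum of Tate twists of the motives of $\Spec(R)$ and $\Spec(K)$, and of a nonzero motive that vanishes over $K$.
\end{enumerate}
\end{thm}

By (b), the Rost nilpotence principle fails for $X$. In characteristic $0$, this principle holds for surfaces \cite{Gille} and for birationally ruled threefolds \cite{RS}. Our projector is built like the homologically trivial projector on a complex threefold in Ottem's paper \cite[Proposition 3.1]{Ottem}, where that observation is credited to Voisin.

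\vspace{1em}

We do not decide whether the varieties (\ref{eq1}) and (\ref{eq2}) are stably rational over~$\R$, and we do not treat the case $\Delta(R)=\varnothing$ of (\ref{eq2}). Over $\R$, Theorem \ref{thBintro} only excludes stable rationality constructions of bounded degree (Corollary \ref{correal}).

\section{Quadric bundles and sums of four squares}
\label{sec1}

This section is devoted to Theorem \ref{thAintro}.

\subsection{Clusters of roots}

For a positive infinitesimal $\sigma\in R$, set
\begin{align*}
\cO_\sigma&:=\{x\in R:\ |x|^N\sigma<1\textrm{ for all }N\geq 1\},\\
\m_\sigma&:=\{x\in R:\ |x|^N\leq\sigma\textrm{ for some }N\geq 1\}.
\end{align*}
Then $\cO_\sigma$ is a convex subring of $R$. It is therefore a valuation ring with real closed residue field and divisible value group. Its maximal ideal is $\m_\sigma$, which consists of infinitesimals. Neither set changes if $\sigma$ is multiplied by an element of $[\frac12,2]$.

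Condition (\ref{linked}) says that $|\theta-\theta'|/c\in\m_{\sigma(\theta)}$. If this holds for a grazing root $\theta=b+ic$ and any root $\theta'=b'+ic'$, then $b'/b$ and $c'/c$ are infinitesimally close to $1$. Hence $\theta'$ is grazing and $\m_{\sigma(\theta')}=\m_{\sigma(\theta)}$. It follows that being linked is an equivalence relation.

\begin{thm}
\label{thA}
Let $R$ be a real closed field and let $p\in R[u]$ be separable and nonnegative, of even degree $d\geq 2$. The variety $X$ with equation (\ref{eq1}) is universally $\CH_0$-trivial if and only if all the clusters of $p$ have even cardinality.
\end{thm}

\begin{rem}
Over the real Puiseux series, (\ref{linked}) just means that $|\theta-\theta'|/c$ is infinitesimal. In general the exponent matters. Let $s$ and $t$ be positive infinitesimals and take
$$p(u)=\big((u+1)^2+t^2\big)\big((u+1)^2+(1+s)^2t^2\big).$$
Then $X$ is universally $\CH_0$-trivial if and only if $s^N\leq t$ for some $N$.
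\end{rem}

Positive elements of $R$ are squares, so we may assume that $p$ is monic. Let $Y$ be the curve $w^2=-v\cdot p(v)$. We use the following theorem of Colliot-Th\'el\`ene and Pirutka. It is \cite[Th\'eor\`eme 3.5 and Proposition 2.1]{CTP} for $a=b=-1$, with $v$ replaced by $-v$; see also the proof of \cite[Theorem 1.1]{BP}.

\begin{thm}[\cite{CTP}]
\label{thCTP}
The variety $X$ is universally $\CH_0$-trivial if and only if $u-v$ is a sum of four squares in $R(X\times Y)$.
\end{thm}

Theorem \ref{thA} thus follows from Propositions \ref{propodd} and \ref{propeven} below.

\subsection{Odd clusters}

As in \cite[Proposition 1.3]{BP}, we let $u$ and $v$ approach a grazing root at two different scales.

\begin{prop}
\label{propodd}
If $p$ has a cluster of odd cardinality, then $u-v$ is not a sum of four squares in $R(X\times Y)$.
\end{prop}

\begin{proof}
Let $\theta$ belong to such a cluster. After rescaling the variables by positive constants, we may assume that $\theta=-1+ic$, so that $\sigma(\theta)=c$. Let $\nu$ be the valuation of $R$ with ring $\cO_c$, let $\Gamma$ be its value group and let $\kappa$ be its residue field. One has $\nu(c)>0$. We extend $\nu$ to $R(X)$, and then to $R(X\times Y)$.

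Write the roots of $p$ with positive imaginary part as $\theta_j=-1+c(b_j+ic_j)$. Set $m_j:=1$ if $b_j,c_j\in\cO_c$, and $m_j:=(b_j^2+c_j^2)^{1/2}$ otherwise. Define
$$P(U):=\prod_j m_j^{-2}\big((U-b_j)^2+c_j^2\big)\in\cO_c[U].$$
The factors for which $b_j$ or $c_j$ is not in $\cO_c$ reduce to $1$ in $\kappa[U]$. The reduction of any other factor is divisible by $U^2+1$ exactly when $b_j$ and $c_j-1$ lie in $\m_c$, that is, when $\theta_j$ is linked to $\theta$. So $U^2+1$ has odd multiplicity in the reduction $\bar P$ of $P$, and $\bar P$ is not a square in $\kappa(U)$.

Put $u=-1+cU$ and rescale $x,y,z$. The equation of $X$ becomes
$$x^2+y^2+z^2=-(1-cU)P(U).$$
Take the Gauss extension of $\nu$ to $R(U,x,y)$. Since $-\bar P-x^2-y^2$ is not a square in $\kappa(U,x,y)$, it extends to $R(X)$ with value group $\Gamma$. The residue field $\kappa_1$ is the function field over $\kappa(U)$ of the quadratic form $\langle 1,1,1,\bar P\rangle$.

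The form $\langle 1,1,1,1\rangle$ is anisotropic over $\kappa_1$. Indeed, it is an anisotropic Pfister form over $\kappa(U)$. If it were isotropic over $\kappa_1$, it would be hyperbolic there, and the subform theorem \cite[X.4.5]{Lam} would make it similar to $\langle 1,1,1,\bar P\rangle$ over $\kappa(U)$. This is impossible because the discriminants differ.

Now set $T:=v+1$. Order $\Gamma':=\Gamma\times\Z$ lexicographically, identify $\Gamma$ with $\Gamma\times\{0\}$, and let $\gamma:=(\nu(c)/2,1)$. Then $0<\gamma<\nu(c)$ and $\gamma\notin 2\Gamma'$. The formula
$$\nu\Big(\sum_n a_nT^n\Big):=\min_n\big(\nu(a_n)+n\gamma\big)$$
defines a valuation of $R(X)(T)$ with value group $\Gamma'$. Its residue field is still $\kappa_1$, since the minimum is attained only once. With $r_j:=|\theta_j+1|$, one has
$$-v\cdot p(v)=(1-T)\prod_j\big(T^2-2cb_jT+r_j^2\big).$$
Here $|cb_j|\leq r_j$ and $\nu(r_j)\neq\gamma$. So the $j$-th factor is the product of $T^2$ or of $r_j^2$ by a unit with residue $1$. Hence $-v\cdot p(v)$ is a square in the henselization of $R(X)(T)$, and $\nu$ extends to $R(X\times Y)$ with value group $\Gamma'$ and residue field $\kappa_1$.

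As $\langle 1,1,1,1\rangle$ is anisotropic over $\kappa_1$, every nonzero sum of four squares has valuation in $2\Gamma'$. But $\nu(u-v)=\nu(cU-T)=\gamma$.
\end{proof}

\subsection{Even clusters}

For $g\in R(u)^*$, write $Dg:=ug'/g$. For a root $\theta$ of $p$, write $p_\theta:=(u-\theta)(u-\bar\theta)$.

\begin{lem}
\label{lemapprox}
Let $q=p_\theta$, where $\theta$ is a nongrazing root with positive imaginary part, or let $q=p_\theta p_{\theta'}$, where $\theta$ and $\theta'$ are distinct linked grazing roots. There is $h\in R(u)^*$ such that, on the half-line $u<0$, the function $qh^2$ has no zero or pole and satisfies $|D(qh^2)|<1/d$.
\end{lem}

\begin{proof}
Let $a_n:=4^{-n}\binom{2n}{n}\leq 1$, and let $B_N(T):=\sum_{n=0}^Na_nT^n$ be the truncated binomial series of $(1-T)^{-1/2}$. The relation $2(n+1)a_{n+1}=(2n+1)a_n$ gives
$$2(1-T)B_N'-B_N=-(2N+1)a_NT^N.$$
For $T\in R(u)$, the function $\psi:=(1-T)B_N(T)^2$ therefore satisfies
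\begin{equation}
\label{logder}
D\psi=-\frac{(2N+1)\,a_N\,T^N\cdot uT'}{(1-T)\,B_N(T)}.
\end{equation}
In each case, we write $q$ as a square times $1-T$, so that $\psi=qh^2$ for some $h$, and we then choose $N$. Write $\theta=b+ic$.

In the first case, set $r:=|\theta|$ and $\lambda:=(1-b/r)/2$. As $\theta$ is not grazing, one has $0<\lambda\leq 1-1/n$ for some integer $n$. Then
$$q=(r-u)^2(1-T),\qquad T:=\frac{-4\lambda ru}{(r-u)^2}.$$
For $u<0$, one has $0<T\leq\lambda$ and $|DT|=|r+u|/(r-u)\leq 1$. By (\ref{logder}),
$$|D\psi|\leq n(2N+1)(1-1/n)^{N+1}.$$
This rational number is less than $1/d$ for $N$ large.

In the second case, set $\sigma:=\sigma(\theta)$ and $\delta:=|\theta-\theta'|/c$, and choose $N$ with $\delta^N\leq\sigma$. Let $\rho:=(u-\theta')/(u-\theta)$. Then
$$q=p_\theta^2(1-T),\qquad T:=1-\rho\bar\rho.$$
For $u\in R$, one has $|u-\theta|\geq c$, so that $|\rho-1|\leq\delta$ and $|T|\leq 3\delta$. Moreover,
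$$|u\rho'|=\frac{\delta c\,|u|}{|u-\theta|^2}\leq\delta\Big(1+\frac{|\theta|}{c}\Big)\leq\frac{2\delta}{\sigma},$$
whence $|uT'|\leq 8\delta/\sigma$. As $T$ takes infinitesimal values, $(1-T)B_N(T)\geq 1/2$. By~(\ref{logder}),
$$|D\psi|\leq 16(2N+1)3^N\delta^{N+1}/\sigma\leq 16(2N+1)3^N\delta,$$
which is infinitesimal.
\end{proof}

\begin{prop}
\label{propeven}
If all the clusters of $p$ have even cardinality, then $u-v$ is a sum of four squares in $R(X\times Y)$.
\end{prop}

\begin{proof}
Split each cluster into pairs. This writes $p$ as a product of at most $d/2$ polynomials $q$ as in Lemma \ref{lemapprox}. Let $h$ be the product of the functions given by that lemma, and set $g:=u\,p\,h^2$. On the half-line $u<0$, the function $g$ is regular and negative, and $Dg>1/2$. So it is strictly increasing there. For $u>0$, it is nonnegative wherever it is defined.

On a dense open subset of the surface $\A^1_R\times Y$, all $R$-points have $v<0$. The function
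$$G:=\frac{g(u)-g(v)}{u-v}$$
is thus positive on the $R$-points of a dense open subset of this surface. By Artin's theorem and Pfister's bound \cite{Pfister} (see \cite[Chapter 6]{BCR}), it is a sum of four squares in $R(\A^1\times Y)\subset R(X\times Y)$. On the other hand, in $R(X\times Y)$,
$$g(u)-g(v)=h(u)^2(x^2+y^2+z^2)+h(v)^2w^2.$$
Nonzero sums of four squares form a multiplicative group, so $u-v$ is one of them.
\end{proof}

\section{Stable irrationality of some conic bundles of degree $\geq 6$}
\label{sec2}

We now turn to Theorem \ref{thBintro}. Fix $d=2m+2$ with $m\geq 2$, and use homogeneous coordinates $[v:w:z]$ on $\P^2$. A form of even degree has a well-defined sign at each point of $\P^2(R)$.

\begin{Def}
\label{defadm}
A form $F\in R[v,w,z]$ of degree $d$ is \textit{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $\{F=0\}$ is a geometrically integral nodal curve with normalization $\P^1_R$;
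\item $F$ is positive at all $R$-points of the line $\{w=0\}$;
\item at each node defined over $R$, the quadratic part of $F$ is positive definite.
\end{enumerate}
\end{Def}

Conditions (ii) and (iii) will only be used in Section \ref{sec3}.

\begin{thm}
\label{thB}
Let $R$ be a nonarchimedean real closed field. There is an admissible form $F$ of degree $d$ over $R$ such that the variety $x^2+y^2=F(v,w,1)$ is not universally $\CH_0$-trivial.
\end{thm}

We will take $F$ infinitesimally close to
\begin{equation}
\label{F0}
F_0:=-w^2q_1\cdots q_m,\qquad q_j:=(v-3jz)^2+w^2-2wz.
\end{equation}
In the chart $z=1$, the conics $\{q_j=0\}$ are disjoint circles of radius $1$, tangent to the line $\{w=0\}$.

\subsection{The special fiber}

Let $R_0$ be the field of real algebraic numbers. For a form $F$ of degree $d$, let $V_F\to\P^2$ be the projective conic bundle with equation $x^2+y^2=Ft^2$, where $x/t$ and $y/t$ take values in $\cO(d/2)$. It is geometrically integral if $F\neq 0$. We view the generic point of a variety $V$ as a rational point $\delta_V$ of $V$ over its own function field.

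\begin{prop}
\label{propspecial}
Let $\kappa$ be an extension of $R_0$ in which $-1$ is not a square. Set $V:=V_{F_0}$ over $\kappa$, and $L:=\kappa(V)$. The class of $\delta_V$ is not in the image of $\CH_0(V)\to\CH_0(V_L)$.
\end{prop}

\begin{proof}
Write $F_0=w^2qq'$ with $q:=q_1$ and $q':=-q_2\cdots q_m$. Let $P$ be any point of the scheme $V_L$, with residue field $L(P)$. The values $q(P)$ and $q'(P)$ are defined up to nonzero squares. Define $\beta(P)\in\Br(L(P))$ by
$$\beta(P):=\begin{cases}
(-1,q(P))&\textrm{if }q(P)\neq 0,\\
(-1,q'(P))&\textrm{if }q(P)=0\textrm{ and }q'(P)\neq 0,\\
0&\textrm{if }q(P)=q'(P)=0.
\end{cases}$$
We record three facts.
\begin{enumerate}[label=(\alph*)]
\item If $wqq'$ does not vanish at $P$, then $(-1,q(P))=(-1,q'(P))$. Indeed, by the equation of $V$, either $q(P)q'(P)$ is a sum of two squares, or $t(P)=0$ and $-1$ is a square in $L(P)$.
\item If $q(P)=q'(P)=0$, then $-1$ is a square in $L(P)$. Indeed, $\{q=q'=0\}$ is a finite $R_0$-scheme without $R_0$-points.
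\item If $w(P)=0$, then $\beta(P)$ is $0$ or $(-1,-1)$. Indeed, each $q_j$ restricts to a square on $\{w=0\}$.
\end{enumerate}
For a closed point $P$, let $\ev(P)$ be the class of $\cores_{L(P)/L}\,\beta(P)$ in the cokernel of $\Br(\kappa)\to\Br(L)$. Extend $\ev$ to zero-cycles by linearity.

We claim that $\ev$ factors through $\CH_0(V_L)$. Let $D\subset V_L$ be an integral curve with generic point $\xi$ and normalization $\widetilde D$. If $w(\xi)=0$, then $\ev$ vanishes on all closed points of $D$, by (c). Assume that $w(\xi)\neq 0$. Let $Q\in\widetilde D$ be a closed point, with image $P\in D$. Then $\beta(\xi)$ is unramified at $Q$, and its value there is the image of $\beta(P)$ in $\Br(L(Q))$. This is clear if $q(P)\neq 0$. If $q(P)=0$ and $q'(P)\neq 0$, it holds because $\beta(\xi)=(-1,q'(\xi))$, either by definition or by (a). If $q(P)=q'(P)=0$, then (b) shows that $-1$ is a square in the completion of $L(D)$ at $Q$. So $\beta(\xi)$ vanishes in this completion, and is unramified with value $0$. We have shown that $\beta(\xi)\in\Br(\widetilde D)$, and that $\ev$ is given on zero-cycles pushed forward from $\widetilde D$ by pairing with this class. This pairing kills principal divisors \cite[\S 6.4]{CTS}, which proves the claim.

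Zero-cycles defined over $\kappa$ are killed by $\ev$, while $\ev(\delta_V)$ is the class of $(-1,q)$. Suppose that $(-1,q)-\alpha$ vanishes in $\Br(L)$ for some $\alpha\in\Br(\kappa)$. The field $L$ is the function field of a conic over $\kappa(\P^2)$. By Witt's theorem, $(-1,q)-\alpha$ is then equal to $0$ or to $(-1,qq')$ in $\Br(\kappa(\P^2))$. Now $-1$ is not a square in the function fields of the smooth conics $\{q_1=0\}$ and $\{q_2=0\}$. The residue along $\{q_1=0\}$ excludes the first equality, and the residue along $\{q_2=0\}$ excludes the second. Hence $\ev(\delta_V)\neq 0$.
\end{proof}

\begin{prop}
\label{propclose}
Let $R$ be a real closed field. Let $F\in R[v,w,z]$ be a form of degree $d$ such that the coefficients of $F-F_0$ are infinitesimal. Then $V_F$ is not universally $\CH_0$-trivial.
\end{prop}

\begin{proof}
Assume the contrary. Pushing forward from a resolution of singularities, we see that $\delta_{V_F}$ is rationally equivalent over $R(V_F)$ to a zero-cycle defined over $R$. The same is then true with $R$ replaced by a subfield $k$ that is finitely generated over $R_0$ and contains the coefficients of $F$. By Proposition \ref{propspecial}, one has $F\neq F_0$.

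Choose a smooth projective $R_0$-variety $B$ with function field $k$ on which each coefficient of $F$ defines a morphism to $\P^1$. Let $\cO\subset R$ be the convex hull of $\Z$, and let $b\in B$ be the center of the valuation ring $\cO\cap k$. Then $F$ has coefficients in $\cO_{B,b}$ and reduces to $F_0$ at $b$. In particular, $b$ is not the generic point. The residue field of $b$ embeds in that of $\cO$, so it is formally real. The order of vanishing at $b$ defines a discrete valuation ring $A$ of $k$ that dominates $\cO_{B,b}$. Its residue field $\kappa$ is purely transcendental over that of $b$, so $-1$ is not a square in $\kappa$.

We conclude as in \cite[Th\'eor\`eme 1.12]{CTP16}. The equation $x^2+y^2=Ft^2$ defines a flat projective $A$-scheme $\mathcal V$ whose special fiber is the integral variety $V=V_{F_0}$ over~$\kappa$. The local ring $A'$ of $\mathcal V$ at the generic point of $V$ is a discrete valuation ring with fraction field $k(V_F)$ and residue field $\kappa(V)$. The specialization map \cite[\S 20.3]{Fulton} for $\mathcal V_{A'}$ sends $\delta_{V_F}$ to $\delta_V$. It sends zero-cycles defined over $k$ to zero-cycles defined over $\kappa$. This contradicts Proposition \ref{propspecial}.
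\end{proof}

\subsection{Rational curves near the special fiber}

It remains to find admissible forms close to $F_0$. We do so over $\R$.

\begin{prop}
\label{propadm}
The form $F_0$ is a limit of admissible forms in $\R[v,w,z]$.
\end{prop}

We first replace the double line by a thin hyperbola. Fix $0<\tau<1$, work in the chart $z=1$, and set $h(v):=\tau\sqrt{1+v^2}$. For $1\leq j\leq m$, the tangent line to the graph of $h$ at $P_j:=(3j,h(3j))$ has equation
$$T_j:=w-\tau\frac{1+3jv}{\sqrt{1+9j^2}}=0.$$
Define
$$g_0:=\tau^2(1+v^2)-w^2,\qquad g_j:=(v-3j)^2+T_j^2-2T_j\quad(1\leq j\leq m).$$
Let $C_0,\dots,C_m\subset\P^2_\R$ be the corresponding smooth conics. Let $G_\tau$ be the homogenization of $g_0g_1\cdots g_m$. It tends to $F_0$ as $\tau\to 0$.

For $j\geq 1$, the ellipse $C_j(\R)$ lies in the region $\{|v-3j|\leq 1,\ T_j\geq 0\}$, on which $w>0$. So these ellipses are pairwise disjoint, and they meet neither the line $\{w=0\}$ nor the lower branch $\{w=-h(v)\}$ of $C_0(\R)$. Since $0<h''\leq\tau$, one has $0\leq T_j\leq\frac{\tau}{2}(v-3j)^2$ on the upper branch, and hence $g_j\geq(1-\tau)(v-3j)^2$ there. Consequently, $P_j$ is the only real point of $C_0\cap C_j$, and the intersection multiplicity at $P_j$ is $2$.

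The next lemma is a smoothing of a comb with handle $C_0$ and teeth $C_1,\dots,C_m$. The point is to choose the sign of the smoothing parameter so that no real crossing appears.

\begin{lem}
\label{lemcomb}
There is a sequence of real forms $F_n$ of degree $d$, tending to $G_\tau$, such that $\{F_n=0\}$ is a geometrically integral nodal curve whose normalization is a map from $\P^1_\R$ that is injective on $\P^1(\R)$.
\end{lem}

\begin{proof}
Parametrize $C_0$ by a triple $e(s)$ of real polynomials of degree $\leq 2$, so that $P_j=[e(s_j)]$ with $s_j\in\R$. Parametrize $C_j$ in the same way by a triple $c_j(r)$. We arrange that $c_j(0)=e(s_j)$, and that the paths $[e]$ and $[c_j]$ in $\P^2(\R)$ have the same velocity at $P_j$. For $\varepsilon>0$, set
$$\Phi_\varepsilon(s):=e(s)+\sum_{j=1}^m\Big(c_j\Big(\frac{\varepsilon}{s-s_j}\Big)-c_j(0)\Big).$$
Clearing the denominators $(s-s_j)^2$ gives a triple of binary forms of degree $d$. Let $\phi_\varepsilon$ be the induced map from $\P^1$ to $\P^2$. As $\varepsilon\to 0$, we have the following three descriptions.
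\begin{enumerate}[label=(\Alph*)]
\item On compact subsets of $\P^1(\R)\setminus\{s_1,\dots,s_m\}$, the map $\Phi_\varepsilon$ tends to $e$ in the $\mathcal C^1$ topology. Near $s=\infty$, both are to be divided by $s^2$.
\item Fix $j$ and use the coordinate $r:=\varepsilon/(s-s_j)$. On compact subsets of $\{r\neq 0\}\subset\P^1(\R)$, the map $\Phi_\varepsilon$ tends to $c_j$ in the same sense.
\item Set also $u:=s-s_j$, so that $ur=\varepsilon$. Replacing $\varepsilon$ by $ur$ in the terms of index $\neq j$, we get $\Phi_\varepsilon(s)=\Psi(u,r)$ with $\Psi$ analytic near $(0,0)$. One has $\Psi(u,0)=e(s_j+u)$ and $\Psi(0,r)=c_j(r)$.
\end{enumerate}
In particular, the three binary forms have no common real zero for small $\varepsilon$.

We claim that $\phi_\varepsilon$ is an embedding of $\P^1(\R)$ for small $\varepsilon>0$. Otherwise, for a sequence of values $\varepsilon\to 0$, there are points $a,a'\in\P^1(\R)$ that are either distinct with the same image, or equal and critical. After extraction, each of the two sequences converges in the domain of (A), or in the domain of (B) for some $j$, or to the point $(0,0)$ of (C) for some $j$. The limit of the images lies respectively in $C_0(\R)\setminus\{P_1,\dots,P_m\}$, in $C_j(\R)\setminus\{P_j\}$, or in $\{P_j\}$. These sets are disjoint, so both sequences are of the same type and have the same limit. Types (A) and (B) are impossible, by $\mathcal C^1$ convergence to an embedding.

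In type (C), choose real analytic coordinates $(\xi,\eta)$ at $P_j$ in which $C_0=\{\eta=0\}$, $C_j=\{\eta=\xi^2\}$, and the common velocity is $(1,0)$. Grouping monomials by means of $ur=\varepsilon$, we can write the two coordinates of $[\Psi]$ as
$$\xi=A_1(u,\varepsilon)+B_1(r,\varepsilon),\qquad\eta=A_2(u,\varepsilon)+B_2(r,\varepsilon),$$
with convergent series satisfying
\begin{alignat*}{2}
A_1(u,0)&=u+O(u^2),\qquad&B_1(r,0)&=r+O(r^2),\\
A_2(u,0)&=0,&B_2(r,0)&=r^2+O(r^3).
\end{alignat*}
Let $(u,r)$ and $(u',r')$ be the coordinates of $a$ and $a'$. Set $\rho:=\max(|r|,|r'|)$ and $\mu:=rr'/\varepsilon$. Take divided differences between $a$ and $a'$ with respect to $u$, or derivatives if $a=a'$. That of $r$ is $-\mu$. Those of $\xi$ and $\eta$ vanish, which gives
$$1+o(1)=\mu\,(1+o(1)),\qquad O(\varepsilon)=\mu\,\big(r+r'+O(\rho^2+\varepsilon)\big).$$
The first equation shows that $\mu\to 1$, so that $\varepsilon=O(\rho^2)$. As $\varepsilon>0$, it also shows that $rr'>0$, so that $|r+r'|\geq\rho$. The second equation now yields $\rho=O(\rho^2)$. This is absurd, since $\rho$ is positive and tends to $0$. The claim is proved.

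A general triple of binary forms of degree $d$ maps $\P^1$ birationally onto a nodal curve of degree $d$, because it is a general projection of the rational normal curve. Choose $\varepsilon_n\to 0$. Perturb $\phi_{\varepsilon_n}$ to a general real triple $\phi_n$ that is still an embedding of $\P^1(\R)$, and is within distance $1/n$ of $\phi_{\varepsilon_n}$ on $\P^1(\R)$. Let $F_n$ be an equation of its image, of norm $1$. By (A) and (B), any limit point of $(F_n)$ vanishes on $C_0,\dots,C_m$, so it is proportional to $G_\tau$. After extracting and rescaling, $F_n\to G_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propadm}]
As $G_\tau\to F_0$, it is enough to show that the forms $F_n$ of Lemma \ref{lemcomb} are admissible for $n$ large. They satisfy (i). They satisfy (ii) for $n$ large, because $G_\tau$ is positive on the real points of $\{w=0\}$.

The normalization of $\{F_n=0\}$ is injective on real points. So the two branches at a real node are conjugate, and the quadratic part of $F_n$ there is definite. The real singular points of $\{G_\tau=0\}$ are the $P_j$, and
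$$\frac{\partial^2G_\tau}{\partial w^2}(P_j)=8\,h(3j)\prod_{l\neq 0,j}g_l(P_j)>0.$$
For $n$ large, each real node of $\{F_n=0\}$ is close to some $P_j$. Thus $\partial^2F_n/\partial w^2>0$ at this node, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Admissibility is a semi-algebraic condition defined over $\Q$. (In (i), one asks for a geometrically integral nodal curve with $\binom{d-1}{2}$ geometric nodes and a smooth rational point.) By Proposition \ref{propadm} and the Tarski--Seidenberg principle \cite[Proposition 5.2.3]{BCR}, for each positive $\epsilon\in R$ there is an admissible form over $R$ whose coefficients are within $\epsilon$ of those of $F_0$. Take $\epsilon$ infinitesimal and apply Proposition \ref{propclose}.
\end{proof}

\subsection{A consequence over the reals}

The transfer argument of \cite[\S 1.2]{BP} now applies to the family (\ref{eq2}).

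\begin{cor}
\label{correal}
Fix an even $d\geq 6$ and integers $n,\delta\geq 0$. Some variety $X$ over~$\R$ with equation (\ref{eq2}) of degree $d$ admits no birational map $X\times\A^n_\R\dashrightarrow\A^{n+3}_\R$ whose components are quotients of polynomials of degree $\leq\delta$.
\end{cor}

\begin{proof}
The condition that a tuple of such quotients define a birational map is constructible in its coefficients and in those of $f$. So the assertion that every admissible form of degree $d$ admits such a map is a first-order statement about ordered fields. It is false over nonarchimedean real closed fields by Theorem \ref{thB}. By the Tarski--Seidenberg principle, it is false over $\R$.
\end{proof}

\section{Unramified cohomology and motives of the examples}
\label{sec3}

It remains to establish Theorem \ref{thCintro}. Let $F$ be an admissible form of degree $d$ over a real closed field $R$, and set $G:=\Gal(K/R)$.

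We use the model of \cite[Lemma 4.6]{BP}. Let $S\to\P^2_R$ be the blow-up of the nodes of $\{F=0\}$. Let $\cL$ be the pull-back of $\cO(d/2)$ twisted by minus the exceptional divisor. Then $F$ induces a section $\widetilde F$ of $\cL^{\otimes 2}$, whose zero locus is the smooth curve $\Delta\simeq\P^1_R$. Let $\pi:X\to S$ be the conic bundle $x^2+y^2=\widetilde Ft^2$, where $x/t$ and $y/t$ take values in $\cL$. The variety $X$ is smooth and projective, and it has an $R$-point $o$.

\begin{thm}
\label{thC}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For every field extension $L/R$ and for $1\leq n\leq 3$, the map
$$H^n(L,\Q/\Z(n-1))\to H^n_{\nr}(L(X)/L,\Q/\Z(n-1))$$
is an isomorphism.
\item The integral Chow motive of $X$ decomposes as $M(X)=A\oplus N$, where $A$ is a sum of Tate twists of $M(\Spec(R))$ and $M(\Spec(K))$, and $N_K=0$. If $F$ is as in Theorem \ref{thB}, then $N\neq 0$.
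\end{enumerate}
\end{thm}

Both assertions come from the next lemma.

\begin{lem}
\label{lemcycles}
The motive of $X_K$ is a direct sum of Tate motives. The group $\CH^*(X_K)$ has a homogeneous basis $\cB$, containing $[X]$ and $[o]$, that is permuted by $G$ and is its own dual basis up to order. Every $G$-invariant element of $\cB$ comes from $\CH^*(X)$.
\end{lem}

\begin{proof}
With $\xi:=x+iy$ and $\eta:=x-iy$, the equation of $X_K$ reads $\xi\eta=\widetilde Ft^2$. The formula $[\xi:t]=[\widetilde Ft:\eta]$ defines a morphism from $X_K$ to a $\P^1$-bundle over $S_K$. It is the blow-up of the curve $\{\widetilde F=\xi=0\}\simeq\P^1_K$. Hence $M(X_K)$ is a sum of Tate motives. In particular, $\CH^*(X_K)$ is free of finite rank, with perfect intersection pairing.

Consider the two conjugate sections $\Sigma_+:=\{t=\xi=0\}$ and $\Sigma_-:=\{t=\eta=0\}$ of $\pi_K$. If $E$ is the exceptional divisor of the above blow-up, then $\Pic(X_K)=\pi^*\Pic(S_K)\oplus\Z\Sigma_-\oplus\Z E$. The rational section $\xi/t$ of $\pi^*\cL$ has divisor $E+\Sigma_+-\Sigma_-$. Therefore
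$$\Pic(X_K)=\pi^*\Pic(S_K)\oplus\Z\Sigma_+\oplus\Z\Sigma_-.$$
So $\Pic(X_K)$ has a $G$-stable basis, made of $\Sigma_+$, $\Sigma_-$ and the pull-backs of a line and of the exceptional curves of $S_K$. Its invariant elements are defined over $R$. Let $\cB$ consist of this basis, of the dual basis of $\CH^2(X_K)$, of $[X]$ and of $[o]$. It remains to see that $\CH^2(X)\to\CH^2(X_K)^G$ is onto.

The group $\Pic(S_K)^G$ is generated by the strict transform of $\{w=0\}$, the exceptional curves defined over $R$, and the sums of two conjugate exceptional curves. A curve of one of the first two kinds is isomorphic to $\P^1_R$, and $\widetilde F$ is nonnegative on it by Definition \ref{defadm} (ii) and (iii). A nonnegative binary form is a sum of two squares, so $\pi$ has a section over such a curve. A pair of conjugate exceptional curves lifts to $X$ as well: lift one of them to $\Sigma_+$ and the other to $\Sigma_-$. Thus $\pi_*:\CH^2(X)\to\Pic(S_K)^G$ is onto.

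The kernel of $\pi_*$ on $\CH^2(X_K)$ is generated by the two basis elements dual to $\Sigma_+$ and $\Sigma_-$, and $G$ exchanges them. Its invariant part is generated by their sum. This is the class of the fiber $\pi^{-1}(\pi(o))$, which is defined over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(a) If $-1$ is a square in $L$, then $X_L$ is rational and there is nothing to prove. Assume it is not. Let $\bar L$ be an algebraic closure of $L$, with Galois group $G_L$, which surjects onto $G$. The maps are injective because $X(L)\neq\varnothing$. The case $n=1$ holds because $X$ is geometrically rational.

By Lemma \ref{lemcycles}, one has $\CH^*(X_{\bar L})=\CH^*(X_K)$, and $\Pic(X_{\bar L})$ is a permutation $G_L$-module. The case $n=2$ follows, since $\Br(X_L)/\Br(L)$ injects into $H^1(G_L,\Pic(X_{\bar L}))=0$.

For a smooth projective geometrically rational variety with a rational point, in characteristic $0$, there is an exact sequence (see \cite[\S 4]{CT}, which builds on \cite{Kahn})
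\begin{multline*}
H^1\big(G_L,\Pic(X_{\bar L})\otimes\bar L^*\big)\to
\frac{H^3_{\nr}(L(X)/L,\Q/\Z(2))}{H^3(L,\Q/\Z(2))}\\
\to\mathrm{Coker}\big(\CH^2(X_L)\to\CH^2(X_{\bar L})^{G_L}\big).
\end{multline*}
The first group vanishes by Shapiro's lemma and Hilbert's Theorem 90. The last vanishes by Lemma \ref{lemcycles}. This settles the case $n=3$.

(b) Consider a $G$-orbit in $\cB$. It is represented by a cycle on $X$ if it has one element (by Lemma \ref{lemcycles}), and by a cycle on $X_K$ if it has two. Either way, this cycle defines a morphism to $M(X)$ from a Tate twist of $M(\Spec(R))$ or of $M(\Spec(K))$. The dual cycle defines a morphism in the other direction. Summing over the orbits gives morphisms $\iota:A\to M(X)$ and $\rho:M(X)\to A$ that are mutually inverse over $K$. Extension of scalars to $K$ is injective on the endomorphisms of $A$, so $\rho\circ\iota$ is the identity. Hence $M(X)=A\oplus N$ with $N_K=0$.

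By construction, the projector $\iota\circ\rho\in\CH^3(X\times X)$ is the sum of $[X\times o]$ and of a cycle supported on $Z\times X$, for some closed subset $Z\subsetneq X$. It therefore acts as zero on zero-cycles of degree $0$, over every extension of $R$. If $N=0$, this projector is the identity, and $X$ is universally $\CH_0$-trivial. So $N\neq 0$ when $F$ is as in Theorem~\ref{thB}.
\end{proof}

\end{document}
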